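\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\newtheorem*{TD}{Theorem D}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Sw}{\mathcal S}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title[The Benjamin-Ono equation]{The IVP for the Benjamin-Ono equation: optimal decay of the difference of two solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fonseca, Linares and Ponce found two different real solutions of the Benjamin-Ono (BO) equation whose difference stays in $L^2(|x|^8dx)$ for all time. We determine exactly how fast such a difference can decay. For a non-decreasing function $\omega\geq 0$, there are two different solutions whose difference stays in $L^2(e^{2\omega(|x|)}dx)$ for all time if and only if $\int_1^\infty\omega(r)r^{-2}dr<\infty$. The examples come from a Darboux transformation, and their data are dense in the Schwartz class. We also extend the two and three times theorems of Iorio and Fonseca-Ponce to pairs of solutions and to any number of times. It follows that two smooth solutions whose difference decays exponentially at infinitely many times are equal.
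\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

We consider the initial value problem (IVP) for the Benjamin-Ono (BO) equation
\begin{equation}\label{BO}
\begin{cases}
\partial_t u+\Hi\partial_x^2u+u\partial_xu=0,\qquad t,x\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
and ask how close two different solutions can remain at spatial infinity. All solutions of \eqref{BO} are real valued, and $\Hi$ is the Hilbert transform,
$$
\widehat{\Hi f}(\xi)=-i\,\text{sgn}(\xi)\widehat f(\xi),\qquad \widehat f(\xi)=\int e^{-ix\xi}f(x)\,dx.
$$

The equation goes back to the work of Benjamin \cite{Be} and Ono \cite{On} on internal waves in deep fluids. It has a Lax pair, found by Nakamura \cite{Na} and by Bock and Kruskal \cite{BoKr}. The IVP is globally well-posed in $H^s(\R)$. We refer to \cite{Io1}, \cite{ABFS} for smooth data, to \cite{Ta} for $s\geq1$, to \cite{IoKe} for $s\geq 0$, and to \cite{KLV} for $s>-1/2$.

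Decay is usually measured in the spaces
$$
Z_{s,r}=H^s(\R)\cap L^2(|x|^{2r}dx),\qquad \dot Z_{s,r}=\{f\in Z_{s,r}:\widehat f(0)=0\}.
$$
Since the symbol of $\Hi\partial_x^2$ is not smooth at the origin, the flow preserves only a limited amount of it. This was discovered by Iorio \cite{Io1}, \cite{Io2}, and the sharp exponents are due to Fonseca and Ponce.

\begin{TA}$($\cite{FP}$)$
Let $s\geq 1$, $0\leq r\leq s$ and $r<5/2$. The solution of \eqref{BO} with data in $Z_{s,r}$ belongs to $C(\R:Z_{s,r})$.
\end{TA}

\begin{TB}$($\cite{FP}$)$
(i) A solution $u\in C(\R:Z_{2,2})$ which lies in $Z_{5/2,5/2}$ at two different times has mean value zero.

(ii) A solution $u\in C(\R:\dot Z_{3,3})$ which lies in $Z_{7/2,7/2}$ at three different times vanishes identically.
\end{TB}

Part (ii) compares a solution with the zero solution. For the Korteweg-de Vries equation, uniqueness theorems of this kind hold for any two solutions in a suitable class \cite{EKPV}. Fonseca, Linares and Ponce showed that Theorem B (ii) does not extend to pairs.

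\begin{TC}$($\cite{FLP}$)$
The IVP \eqref{BO} has two different non-zero solutions $u_1,u_2\in C(\R:Z_{4,2})$ with $u_1-u_2\in L^\infty([-T,T]:Z_{4,4})$ for every $T>0$.
\end{TC}

\underline{Remarks}: (a) It is observed in \cite{FLP} that the decay index $4$ can be raised to any $r<9/2$. Cunha \cite{Cu} reached any $r<11/2$, which is the best published result we know. Both proofs match finitely many moments and conserved quantities of the two data.

(b) It is also proved in \cite{FLP} that two times are not enough in Theorem B (ii). Flores \cite{Fl} extended this to stronger weights.

(c) Kenig, Ponce and Vega \cite{KPV} proved that two solutions which agree on an open subset of space-time are equal. To find a uniqueness theorem for two arbitrary solutions based on their behavior at infinity is listed as an open problem in \cite[Section 3]{LP}.
\vskip.1in

\underline{Question 1}: What is the strongest decay of $u_1-u_2$ that is possible in Theorem C?
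\vskip.1in

Our first two theorems answer this question completely. We call \emph{rate} any non-decreasing function $\omega:[0,\infty)\to[0,\infty)$, and we set
$$
J(\omega)=\int_1^\infty\frac{\omega(r)}{r^2}\,dr.
$$
We write $\Sw$ for the Schwartz class and $H^\infty=\bigcap_sH^s(\R)$.

\begin{theorem}\label{T1}
Let $\omega$ be a rate with $J(\omega)<\infty$. There is a dense subset $\mathcal D$ of the real Schwartz space with the following property. If $u$ is the solution of \eqref{BO} with data $u_0\in\mathcal D$, then there are solutions $u^\sigma$, $\sigma\in\R$, with data in $\Sw$, different from $u$ and from one another, such that
\begin{equation}\label{main}
\sup_{|t|\leq T}\big\|e^{\omega(|x|)}\partial_x^k(u^\sigma-u)(\cdot,t)\big\|_2<\infty
\end{equation}
for all $\sigma\in\R$, $T>0$ and $k=0,1,2,\dots$. All these solutions belong to $C(\R:Z_{s,r})$ for every $s\geq0$ and $0\leq r<5/2$.
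\end{theorem}

\begin{theorem}\label{T2}
Let $\omega$ be a rate with $J(\omega)=\infty$ and let $I$ be an open interval. Assume that $u_1,u_2\in C(I:L^2(\R))$ solve the BO equation in the sense of distributions, and that
$$
\int_0^\infty e^{2\omega(x)}|u_1(x,t)-u_2(x,t)|^2dx<\infty\qquad\text{for each }t\in I.
$$
Then $u_1=u_2$ in $\R\times I$.
\end{theorem}

\underline{Remarks}: (a) Thus Theorem C holds with $e^{\omega(|x|)}$ in place of the weight $|x|^4$ if and only if $J(\omega)<\infty$. In particular, the difference of two solutions can be a non-zero Schwartz function for all $t\in\R$. It can decay like $\exp(-|x|/\log^p|x|)$ if $p>1$, but not if $p\leq1$.

(b) One cannot take all real Schwartz functions as $\mathcal D$, since Theorem B excludes $u_0=0$ as soon as $e^{\omega(r)}\geq r^{7/2}$.

(c) No moments are matched in the proof of Theorem \ref{T1}. We use the Lax pair of \cite{Na}, \cite{BoKr}, written as two Schr\"odinger equations, and obtain $u^\sigma$ from $u$ by a binary Darboux transformation. Such transformations are a classical tool, see \cite{MaSa}. The point is to find one which is compatible with the Hilbert transform and gives real, regular solutions. Then $u^\sigma-u$ is dominated by a solution of a \emph{local} linear Schr\"odinger equation, and the singularity of the symbol of $\Hi$ plays no role in its decay.

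(d) The proof of Theorem \ref{T2} is short. It adapts the idea of \cite{KPV} of applying boundary uniqueness for holomorphic functions to $f+i\Hi f$.
\vskip.1in

The hypothesis of Theorem \ref{T2} involves an interval of times, while that of Theorem B involves two or three.
\vskip.1in

\underline{Question 2}: What follows from the decay of $u_1-u_2$ on a discrete set of times?
\vskip.1in

The two parts of Theorem B turn out to be the first cases of a sequence of statements which are valid for pairs.

\begin{theorem}\label{T3}
Let $N\geq2$ and let $u_1,u_2\in C(\R:H^{N+1}(\R))$ be solutions of the BO equation. Assume that there are $N$ different times $t_1,\dots,t_N$ such that
$$
|x|^{N+1/2}(u_1-u_2)(\cdot,t_j)\in L^2(\R),\qquad j=1,\dots,N.
$$
Then
\begin{equation}\label{moments}
\int x^k(u_1-u_2)(x,t_j)\,dx=0,\qquad 0\leq k\leq N-2,\quad j=1,\dots,N.
\end{equation}
If $N\geq3$, then also $\|u_1(\cdot,0)\|_2=\|u_2(\cdot,0)\|_2$.
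\end{theorem}

\begin{theorem}\label{T4}
Let $\omega$ be a rate such that $J(\omega)=\infty$ and $s\mapsto\omega(e^s)$ is convex for large $s$. Let $u_1,u_2\in C(\R:H^\infty)$ be solutions of the BO equation. If
$$
e^{\omega(|x|)}(u_1-u_2)(\cdot,t)\in L^2(\R)
$$
for infinitely many values of $t$, then $u_1\equiv u_2$.
\end{theorem}

\underline{Remarks}: (a) For $u_2=0$ and $N=2,3$, Theorem \ref{T3} gives the conclusions of Theorem B, with the same weights and the same numbers of times. It asks for more regularity, but for no decay of the individual solutions.

(b) Theorem \ref{T4} applies to $\omega(r)=ar$ and to $\omega(r)=ar/\log(e+r)$ for any $a>0$. The times need not accumulate, and no uniform bound is assumed. By Theorem \ref{T1}, the condition $J(\omega)=\infty$ is necessary for every set of times.

(c) By Theorem \ref{T3}, if the difference of two smooth solutions stays in $\Sw$, then all its moments vanish. For small differences this is the only restriction. If $v_0\in\Sw$ is real, has all its moments equal to zero, and satisfies $\sup_x|\int_{-\infty}^xv_0|<2\pi$, then $v_0$ is the initial difference of two solutions in $C(\R:H^\infty)$ whose difference lies in $\Sw$ at all times. This is proved at the end of section \ref{S:3}.

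(d) We do not decide whether a fixed finite number of times is enough in Theorem \ref{T4}, nor whether finite regularity is enough there.
\vskip.1in

Section \ref{S:2} collects the auxiliary estimates. Theorem \ref{T1} is proved in section \ref{S:3}, Theorem \ref{T2} in section \ref{S:4}, and Theorems \ref{T3} and \ref{T4} in section \ref{S:5}.

\section{Preliminary Estimates}\label{S:2}

We write $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\spec f=\operatorname{supp}\widehat f$. The spaces $L^2_+$, $H^s_+$, $\Sw_+$ consist of the functions in $L^2$, $H^s$, $\Sw$ with $\spec f\subset[0,\infty)$, and $P_+=\frac12(1+i\Hi)$ is the orthogonal projection onto $L^2_+$. Elements of $L^2_+$ are identified with their holomorphic extensions to the upper half plane, so that
\begin{equation}\label{cauchy}
P_+f(iy)=\frac1{2\pi}\int_0^\infty e^{-y\xi}\widehat f(\xi)\,d\xi=\frac1{2\pi}\int\frac{f(x)}{y+ix}\,dx,\qquad y>0.
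\end{equation}
A real valued element of $L^2_+$ is zero. We shall use the classical fact (see \cite{Ko}) that
\begin{equation}\label{logint}
\int\frac{|\log|g(x)||}{1+x^2}\,dx<\infty\qquad\text{for every }g\in L^2_+,\ g\neq0.
\end{equation}

The first lemma regularizes the rate and provides a function with that decay. The infinite product in its proof is the standard one, see \cite{In}, \cite{Ko}.

\begin{lemma}\label{L1}
Let $\omega$ be a rate with $J(\omega)<\infty$. There is a rate $\Omega(r)\geq\omega(r)+\sqrt r$ such that for every $\epsilon>0$
\begin{equation}\label{slow}
\Omega(|x|)\leq\Omega(|y|)+\epsilon|x-y|+c_\epsilon,\qquad x,y\in\R,
\end{equation}
and there is $h\in\Sw_+$, $h\neq0$, with compact spectrum, such that
\begin{equation}\label{hdecay}
|h(x)|\leq1,\qquad|h(x)|+|h'(x)|\leq c\,e^{-5\Omega(|x|)}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\omega(r)/r\leq\int_r^\infty\omega(s)s^{-2}ds\to0$ as $r\to\infty$. Define
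$$
\Omega(r)=\sqrt r+\int_1^e\omega(rs)\,\frac{ds}s.
$$
The integral lies between $\omega(r)$ and $\omega(er)$, so $J(\Omega)<\infty$. It is locally Lipschitz in $r>0$, and its derivative $(\omega(er)-\omega(r))/r$ tends to zero at infinity. This gives \eqref{slow}.

Let $n_j=\lceil5\Omega(2^{j+1})\rceil$. Since $J(\Omega)<\infty$, the number $\beta=e\sum_{j\geq0}n_j2^{-j}$ is finite. Hence
$$
h_0(x)=\prod_{j\geq0}\Big(\frac{\sin(e2^{-j}x)}{e2^{-j}x}\Big)^{n_j}
$$
is the Fourier transform of a probability measure on $[-\beta,\beta]$. In particular $h_0(0)=1$, $|h_0|\leq1$ and $|h_0'|\leq\beta$. If $2^j\leq|x|\leq2^{j+1}$, the $j$-th factor has modulus at most $e^{-n_j}\leq e^{-5\Omega(|x|)}$. So $h=e^{2i\beta x}h_0^2$ satisfies \eqref{hdecay}, and $\widehat h$ is smooth and supported in $[0,4\beta]$.
\end{proof}

Next we need the persistence of analyticity in a strip. Energy proofs of this property are well known, see \cite{KaMa}. We include one for completeness.

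\begin{lemma}\label{L2}
Let $u\in C(\R:H^\infty)$ solve \eqref{BO}, with $e^{a_0|\xi|}\widehat u_0\in L^2$ for some $a_0>0$. For every $T>0$ there is $a>0$ such that $\sup_{|t|\leq T}\|e^{a|\xi|}\widehat u(\cdot,t)\|_2<\infty$.
\end{lemma}

\begin{proof}
By the symmetry $(x,t)\mapsto(-x,-t)$ it suffices to consider $0\leq t\leq T$. Let $e_k(t)=\|\partial_x^ku(\cdot,t)\|_2$. Leibniz's rule for $\partial_x^{k+1}(u^2)$, one integration by parts, and $\|f\|_\infty^2\leq\|f\|_2\|f'\|_2$ give, for $k\geq5$,
$$
e_k(t)\leq e_k(0)+\int_0^t\Big(c_Tke_k+c_Tk^2e_{k-1}+\sum_{3\leq j\leq\frac{k+1}2}\binom{k+1}j(e_je_{j+1})^{1/2}e_{k+1-j}\Big)dt'.
$$
Here $c_T$ depends only on the bounds for $\partial_xu$ and $\partial_x^2u$ in $\R\times[0,T]$. Set
$$
b_k(t)=k!\,k^{-3}\Lambda(t)^{k-2},\qquad\Lambda(t)=\Lambda_0e^{Kt},\qquad K>0.
$$
Since $e_k(0)\leq c\,k!\,a_0^{-k}$, we can fix $\Lambda_0\geq1$ so that $e_k(0)\leq b_k(0)$ for all $k\geq3$, and $e_k(t)\leq b_k(0)$ in $[0,T]$ for $k=3,4$.

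Let $k\geq5$ and assume that $e_j\leq b_j$ in $[0,T]$ for $3\leq j<k$. Then $k^2e_{k-1}\leq2kb_k$, and the $j$-th term of the sum is at most
$$
(k+1)!\,j^{-5/2}(k+1-j)^{-3}\Lambda^{k-5/2}\leq16\,k\,j^{-5/2}\,b_k.
$$
Thus $e_k(t)\leq b_k(0)+c_T'k\int_0^t(e_k+b_k)dt'$, with $c_T'$ independent of $k$ and $K$. With $K=4c_T'$ we have $b_k'\geq2c_T'kb_k$, and Gronwall's lemma applied to $e_k-b_k$ gives $e_k\leq b_k$. By induction this holds for all $k\geq3$, and the lemma follows for any $a<1/\Lambda(T)$.
\end{proof}

\begin{lemma}\label{L3}
Let $\Omega$ be a rate satisfying \eqref{slow}, let $a,T>0$, and let $V\in C([-T,T]:H^\infty)$ be a complex potential with
$$
\sup_{|t|\leq T}\int e^{a|\eta|}|\widehat V(\eta,t)|\,d\eta<\infty.
$$
If $e^{4\Omega(|x|)}\psi_0\in L^2$ and $e^{a|\xi|}\widehat\psi_0\in L^2$, then the solution of $i\partial_t\psi+\partial_x^2\psi+V\psi=0$ with data $\psi_0$ satisfies
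$$
|\psi(x,t)|\leq c_T\,e^{-2\Omega(|x|)},\qquad x\in\R,\quad|t|\leq T.
$$
\end{lemma}

\begin{proof}
We use \eqref{slow} with $\epsilon=a/(16T)$. The function $f(t)=e^{-it\partial_x^2}\psi(t)$ solves $f'=iB(t)f$, where
\begin{equation}\label{Bt}
B(t)f(x)=e^{-it\partial_x^2}Ve^{it\partial_x^2}f(x)=\frac1{2\pi}\int\widehat V(\eta,t)\,e^{i\eta x+it\eta^2}f(x+2t\eta)\,d\eta.
\end{equation}
Let $X$ be the space with norm $\|e^{4\Omega(|x|)}f\|_2+\|e^{a|\xi|}\widehat f\|_2$. For $|t|\leq T$, the map $f\mapsto e^{i\eta x}f(x+2t\eta)$ has norm at most $c\,e^{a|\eta|}$ in $X$. Hence $B(t)$ is uniformly bounded in $X$, and the Picard series shows that $f(t)$ is bounded in $X$ for $|t|\leq T$.

We now expand $f(t)$ in the Gaussians $g_{y,\xi}(x)=\pi^{-1/4}e^{i\xi x-(x-y)^2/2}$:
$$
f(t)=\frac1{2\pi}\iint\langle f(t),g_{y,\xi}\rangle\,g_{y,\xi}\,dy\,d\xi.
$$
By Cauchy-Schwarz and \eqref{slow}, the coefficient $\langle f(t),g_{y,\xi}\rangle$ is $O(e^{-4\Omega(|y|)})$. By Plancherel it is also $O(e^{-a|\xi|})$. Taking the geometric mean and computing $e^{it\partial_x^2}g_{y,\xi}$, we get
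$$
|\psi(x,t)|\leq c_T\iint e^{-2\Omega(|y|)-a|\xi|/2}\exp\Big(-\frac{(x-y-2t\xi)^2}{2(1+4T^2)}\Big)dy\,d\xi.
$$
The lemma follows, because
$$
2\Omega(|x|)\leq2\Omega(|y|)+2\epsilon|x-y-2t\xi|+a|\xi|/4+2c_\epsilon.\qedhere
$$
\end{proof}

The remaining estimate is needed only for Theorem \ref{T3}. The change $w(x,t)=-\frac12u(x,-t)$ turns the BO equation into
\begin{equation}\label{BOw}
\partial_tw=\Hi\partial_x^2w-\partial_x(w^2).
\end{equation}
Given a real $w_0\in H^2(\R)$, let $Lf=-i\partial_xf-P_+(w_0f)$ for $f\in H^1_+$. Let $\Gamma_t$ be the operator in $L^2_+$ given by
$$
\widehat{\Gamma_tf}(\xi)=i\partial_\xi\widehat f(\xi)-2t\xi\widehat f(\xi)+2t\,\widehat{w_0f}(\xi),\qquad\xi>0,
$$
with domain $\{f\in L^2_+:e^{it\xi^2}\widehat f\in H^1(0,\infty)\}$. On this domain put $I_+f=\widehat f(0^+)$. We shall use G\'erard's explicit formula.

\begin{TD}$($\cite{Ge}$)$
Let $w\in C(\R:H^2(\R))$ be the solution of \eqref{BOw} with data $w_0$. If $t\in\R$ and $\im z>0$, then $\Gamma_t-z$ maps its domain bijectively onto $L^2_+$, and
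$$
P_+w(z,t)=\frac1{2\pi i}\,I_+\big[(\Gamma_t-z)^{-1}P_+w_0\big].
$$
\end{TD}

It implies that, high in the upper half plane, $P_+w$ is almost a polynomial in $t$.

\begin{lemma}\label{L4}
Let $N\geq1$, let $w\in C(\R:H^{N+1}(\R))$ solve \eqref{BOw}, and let $q=P_+w_0$. There are functions $a_0(y),\dots,a_N(y)$ such that
\begin{equation}\label{taylor}
\Big|P_+w(iy,t)-\sum_{n=0}^N(2t)^na_n(y)\Big|\leq c\,|t|^{N+1}y^{-N-3/2},\qquad t\in\R,\quad y>0,
\end{equation}
and
\begin{equation}\label{limit}
\lim_{y\to\infty}y^{n+1}a_n(y)=-\frac{i^n}{2\pi}\langle L^{n-1}q,q\rangle\in i^n\R,\qquad1\leq n\leq N.
\end{equation}
\end{lemma}

\begin{proof}
For $f$ in the domain of $\Gamma_t$ one has $\im\langle\Gamma_tf,f\rangle=-|I_+f|^2/(4\pi)$. So if $(\Gamma_t-iy)f=g$, then
$$
\frac{|I_+f|^2}{4\pi}+y\|f\|_2^2\leq\|g\|_2\|f\|_2\leq y\|f\|_2^2+\frac{\|g\|_2^2}{4y},
$$
that is,
\begin{equation}\label{trace}
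|I_+(\Gamma_t-iy)^{-1}g|\leq(\pi/y)^{1/2}\|g\|_2.
\end{equation}
The operator $R=(\Gamma_0-iy)^{-1}$ is given by
$$
\widehat{Rg}(\xi)=i\int_0^\infty e^{-y\eta}\,\widehat g(\xi+\eta)\,d\eta,\qquad\xi>0.
$$
Hence $I_+Rg=2\pi i\,g(iy)$. Moreover, in each $H^s_+$, $s\geq0$, the operator $yR$ has norm at most one and tends strongly to $i$ times the identity as $y\to\infty$. Also, $L$ is bounded from $H^{s+1}_+$ to $H^s_+$ for $0\leq s\leq N$.

If $g\in H^1_+$, then $Rg$ is in the domain of $\Gamma_t$, and $(\Gamma_t-iy)Rg=g-2tLRg$. Therefore
$$
(\Gamma_t-iy)^{-1}g=Rg+2t(\Gamma_t-iy)^{-1}LRg.
$$
We apply this identity $N+1$ times in Theorem D. Since $\|(LR)^{N+1}q\|_2\leq c\,y^{-N-1}$, the bound \eqref{trace} gives \eqref{taylor} with
$$
a_n(y)=[(LR)^nq](iy).
$$

For $1\leq n\leq N$ let $f_y=y^nR(LR)^{n-1}q$. Then $f_y\to i^nL^{n-1}q$ in $H^1_+$, and by \eqref{cauchy}
$$
y^{n+1}a_n(y)=y\,(Lf_y)(iy)=\frac y{2\pi}\int_0^\infty\xi e^{-y\xi}\widehat{f_y}(\xi)\,d\xi-\frac1{2\pi}\int\frac y{y+ix}\,w_0f_y\,dx.
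$$
The first term is $O(y^{-1/2})$. The last integral tends to $i^n\int w_0L^{n-1}q\,dx=i^n\langle L^{n-1}q,q\rangle$. This scalar product is real because $L$ is symmetric.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S:3}

We first describe the transformation. Then we construct data to which it applies, and finally we estimate the difference of the solutions.

Let $u\in C(\R:H^\infty)$ be a solution of \eqref{BO}. We associate to it the potential
$$
V=iP_+\partial_xu=\tfrac i2\,\partial_xu-\tfrac12\,\Hi\partial_xu
$$
and the linear equations
\begin{equation}\label{schr}
-i\partial_t\phi+\partial_x^2\phi+V\phi=0,\qquad i\partial_t\psi+\partial_x^2\psi+V\psi=0.
\end{equation}

\begin{proposition}\label{P1}
Let $\phi_0\in L^\infty(\R)$ and $\psi_0\neq0$ be such that $\phi_0'$, $|\phi_0|^2-1$ and $\psi_0$ belong to $H^\infty$. Assume that
\begin{equation}\label{link0}
\phi_0'+\tfrac i2u_0\phi_0=\overline{\psi_0},
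\end{equation}
and that for some $\lambda\geq0$
\begin{equation}\label{spectra}
\spec\phi_0\subset[-\lambda,\infty),\qquad\spec\psi_0\subset[\lambda,\infty).
\end{equation}
Let $\phi,\psi$ solve \eqref{schr} with data $\phi_0,\psi_0$, and let $F=1+2P_+(|\phi|^2-1)$. Then
\begin{equation}\label{darboux}
u^\sigma=u+8\im\frac{\phi\psi}{F+i\sigma},\qquad\sigma\in\R,
\end{equation}
are solutions of the BO equation in $C(\R:H^\infty)$, different from $u$ and from one another. For every $T>0$,
\begin{equation}\label{dominate}
|u^\sigma(x,t)-u(x,t)|\leq c_T|\psi(x,t)|,\qquad x\in\R,\quad|t|\leq T.
\end{equation}
Moreover, $(u^\sigma-u)(\cdot,t)\in\Sw$ whenever $\psi(\cdot,t)\in\Sw$.
\end{proposition}

\begin{proof}
We have $V\in C^\infty(\R:H^\infty_+)$. Recall that the product of a bounded function with spectrum in $[\lambda_1,\infty)$ and an $L^2$ function with spectrum in $[\lambda_2,\infty)$ has spectrum in $[\lambda_1+\lambda_2,\infty)$. We solve for $\psi$ and $\phi-\phi_0$ by Picard iteration. The equation for $\phi-\phi_0$ has zero data and the source term $\phi_0''+V\phi_0\in C^\infty(\R:H^\infty)$, whose spectrum is in $[-\lambda,\infty)$. We obtain $\psi,\ \phi-\phi_0\in C^\infty(\R:H^\infty)$, and \eqref{spectra} persists for all time. In particular,
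\begin{equation}\label{hardy}
\phi\psi\in L^2_+\qquad\text{for all }t\in\R.
\end{equation}

Using $V-\overline V=i\partial_xu$, one checks the operator identity
\begin{multline*}
(-i\partial_t+\partial_x^2+\overline V)(\partial_x+\tfrac i2u)-(\partial_x+\tfrac i2u)(-i\partial_t+\partial_x^2+V)\\
=\tfrac12(\partial_tu+\Hi\partial_x^2u+u\partial_xu)=0.
\end{multline*}
So $\partial_x\phi+\frac i2u\phi$ and $\overline\psi$ solve the same linear equation in $C(\R:H^\infty)$. By \eqref{link0} they have the same data, and hence
\begin{equation}\label{link}
\partial_x\phi+\tfrac i2u\phi=\overline\psi\qquad\text{for all }t\in\R.
\end{equation}
It follows that $\partial_x|\phi|^2=\phi\psi+\overline{\phi\psi}$. We have $F-1\in C^\infty(\R:H^\infty_+)$, and \eqref{hardy} gives
\begin{equation}\label{Fx}
\re F=|\phi|^2,\qquad\partial_xF=2\phi\psi.
\end{equation}
By \eqref{schr}, $\partial_t(\phi\psi)=i\partial_x(\phi\,\partial_x\psi-\psi\,\partial_x\phi)$. Thus
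$$
\partial_tF=2i(\phi\,\partial_x\psi-\psi\,\partial_x\phi),
$$
because both sides are in $L^2$ and have the same $x$-derivative. Together with \eqref{link} and \eqref{Fx} this yields
\begin{equation}\label{Feq}
i\partial_tF+\partial_x^2F+iu\,\partial_xF=4\psi\,(\partial_x\phi+\tfrac i2u\phi)=4|\psi|^2.
\end{equation}

We claim that $\phi$ has no zeros. In the upper half plane $\re F$ is the Poisson integral of $|\phi|^2$, so
$$
\frac{\re F(x_0+iy,t)}y=\frac1\pi\int\frac{|\phi(x,t)|^2}{(x-x_0)^2+y^2}\,dx.
$$
The right hand side is positive and increases as $y\downarrow0$. If $\phi(x_0,t)=0$, then by \eqref{Fx} the left hand side tends to $\re(i\partial_xF(x_0,t))=0$, which is a contradiction. Since $|\phi|\to1$ as $|x|\to\infty$, uniformly for $|t|\leq T$, we conclude that $|\phi|$ is bounded above and below by positive constants in $\R\times[-T,T]$. So $\re F$ has a positive lower bound in the closed upper half plane for $|t|\leq T$. Hence $\phi/(F+i\sigma)$ is bounded in $\R\times[-T,T]$ with all its derivatives. This proves \eqref{dominate} and the last assertion.

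Fix $\sigma$ and define real functions $\alpha,\theta$ by
$$
\alpha+i\theta=\log(F+i\sigma)-\log(1+i\sigma),
$$
with the principal branch. This function is holomorphic in the upper half plane and is bounded there by $c_T|F-1|$. So it belongs to $C^\infty(\R:H^\infty_+)$, and $\Hi\theta=-\alpha$. By \eqref{Fx}, $u^\sigma=u+4\partial_x\theta$. We divide \eqref{Feq} by $F+i\sigma$ and take real parts. Using \eqref{Fx} again,
$$
-\partial_t\theta+\partial_x^2\alpha+(\partial_x\alpha)^2-(\partial_x\theta)^2-u\,\partial_x\theta
=\frac{4|\psi|^2|\phi|^2}{|F+i\sigma|^2}=(\partial_x\alpha)^2+(\partial_x\theta)^2.
$$
In other words,
$$
\partial_t\theta+\Hi\partial_x^2\theta+u\,\partial_x\theta+2(\partial_x\theta)^2=0.
$$
Applying $4\partial_x$ and adding the equation for $u$, we see that $u^\sigma$ solves the BO equation.

Finally, the functions $\phi\psi/(F+i\sigma)=\frac12\partial_x(\alpha+i\theta)$ lie in $L^2_+$. At $t=0$ they are non-zero, and they are different for different $\sigma$, because $\phi_0\psi_0\neq0$. An element of $L^2_+$ is determined by its imaginary part. So the $u^\sigma$ differ from $u$ and from one another.
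\end{proof}

We shall choose $\phi_0,\psi_0$ first and read $u_0$ from \eqref{link0}. If $\phi_0$ has no zeros and
\begin{equation}\label{reality}
(|\phi_0|^2)'=2\re(\phi_0\psi_0),
\end{equation}
then $(\overline{\psi_0}-\phi_0')/\phi_0$ is purely imaginary. So \eqref{link0} holds with the real function
\begin{equation}\label{u0}
u_0=-2\,\frac{\im(\phi_0\psi_0)}{|\phi_0|^2}-2\im\frac{\phi_0'}{\phi_0}.
\end{equation}
\vskip.05in

\underline{Construction of the data}. Let $\Omega$ and $h$ be given by Lemma \ref{L1}. Fix a real function $u_*$ with $\widehat{u_*}\in C_0^\infty(\R)$. Such functions are dense in the real Schwartz space, so it suffices to find suitable data $u_0$ arbitrarily close to $u_*$. For $0<\delta\leq1/2$ put
$$
\ell=\log(1-\delta^2|h|^2),\qquad E(x)=\exp\Big(\frac i2\int_0^xP_+u_*(y)\,dy+\frac12P_+\ell(x)\Big).
$$
The functions $\ell$ form a bounded subset of $\Sw$. For $f\in\Sw$, integration by parts in the Fourier integral gives $|\partial_z^kP_+f(z)|\leq c_k\langle z\rangle^{-1-k}$ for $\im z\geq0$. Therefore there is $\gamma\geq0$ such that, uniformly in $\delta$,
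\begin{equation}\label{symbol}
|\partial_z^k(E^{\pm1})(z)|\leq c_k\langle z\rangle^{\gamma-k},\qquad\im z\geq0,\quad k\geq0.
\end{equation}

Take $\chi\in C_0^\infty(-1,1)$ equal to one near the origin. For $\lambda\geq1$ define $Q$ and $\kappa$ by
$$
\widehat Q(\xi)=\chi(\xi/\lambda)\widehat E(\xi),\qquad Q=E\,(1-\kappa).
$$
The inverse Fourier transform of $\chi$ has integral one, and all its higher moments vanish. So Taylor's formula and \eqref{symbol} give
$$
|\partial_x^k(E-Q)(x)|\leq c_{k,m}\,\lambda^{-m}\langle x\rangle^{\gamma-k-m},\qquad k,m\geq0.
$$
Hence $\kappa=(E-Q)/E$ belongs to $\Sw$, and $\kappa\to0$ in $\Sw$ as $\lambda\to\infty$, uniformly in $\delta$. From now on $\lambda$ is so large that $|\kappa|\leq1/2$. We define
\begin{equation}\label{data}
\begin{gathered}
\Theta=e^{i\lambda x}\,\frac{\overline Q}Q,\qquad A=\delta\,\Theta^2h,\\
\phi_0=e^{-i\lambda x}\,\frac{\Theta\,e^{P_+\ell}}{1-A},\qquad
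\psi_0=\delta\,e^{i\lambda x}\,\frac{(2\Theta'h+\Theta h')\,e^{-P_+\ell}}{1-A}.
\end{gathered}
\end{equation}
We verify three groups of properties.
\vskip.05in

(i) \emph{Size and decay.} We have $|\Theta|=1$, $|A|=\delta|h|\leq1/2$ and $|e^{P_+\ell}|^2=1-|A|^2$. Thus
$$
|\phi_0|^2=\frac{1-|A|^2}{|1-A|^2}=\re\frac{1+A}{1-A},\qquad\phi_0\psi_0=\frac{A'}{(1-A)^2}.
$$
So \eqref{reality} holds, and we define $u_0$ by \eqref{u0}. Since $A$ is not constant, $\psi_0\neq0$. From the definition of $E$,
$$
\Theta=\frac{1-\overline\kappa}{1-\kappa}\,\exp\Big(i\lambda x-\frac i2\int_0^xu_*-\frac i2\Hi\ell\Big).
$$
For fixed $\lambda$, all the derivatives of $\Theta$ are therefore bounded, uniformly in $\delta$. Consequently $A,\ \psi_0,\ |\phi_0|^2-1\in\Sw$, we have $A\to0$ in $\Sw$ as $\delta\to0$, and by \eqref{hdecay}
\begin{equation}\label{psi0}
|\psi_0(x)|\leq c\,e^{-5\Omega(|x|)}.
\end{equation}
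The slowly decaying term $\Hi\ell$ cancels in $\phi_0$, which is the reason for including $P_+\ell$ in $E$:
$$
\phi_0=\frac{1-\overline\kappa}{(1-\kappa)(1-A)}\,\exp\Big(\frac\ell2-\frac i2\int_0^xu_*\Big).
$$
Hence $\phi_0'\in\Sw$, and \eqref{u0} becomes
$$
u_0=u_*-4\im\frac{\kappa'}{1-\kappa}-2\im\frac{A'}{1-A}-2\,\frac{|1-A|^2}{1-|A|^2}\,\im\frac{A'}{(1-A)^2}.
$$
So $u_0\in\Sw$. Taking first $\lambda$ large and then $\delta$ small, we can place $u_0$ in any neighborhood of $u_*$ in $\Sw$.
\vskip.05in

(ii) \emph{The spectra.} Let $\mathcal O_+$ be the algebra of functions which are holomorphic in the upper half plane, smooth up to the boundary, and of polynomial growth there together with each of their derivatives. Their boundary values have spectrum in $[0,\infty)$. This algebra contains $\Sw_+$. By the Paley-Wiener-Schwartz theorem, it also contains every tempered function whose spectrum is a compact subset of $[0,\infty)$. If $f\in\mathcal O_+$ and $|f|\leq1/2$ on $\R$, then the same bound holds in the half plane by the Phragm\'en-Lindel\"of principle, and $(1-f)^{-1}\in\mathcal O_+$.

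Now $E^{\pm1},\ e^{\pm P_+\ell}\in\mathcal O_+$. Hence $E-Q\in\Sw_+$, so $\kappa\in\mathcal O_+$ and $1/Q\in\mathcal O_+$. Since $\spec Q\subset[0,\lambda]$, the spectrum of $e^{i\lambda x}\overline Q$ is also contained in $[0,\lambda]$. It follows that $\Theta$, $\Theta'$, $A$ and $(1-A)^{-1}$ belong to $\mathcal O_+$. By \eqref{data}, so do $e^{i\lambda x}\phi_0$ and $e^{-i\lambda x}\psi_0$. This proves \eqref{spectra}.
\vskip.05in

(iii) \emph{Analyticity.} Let $\mathcal A$ be the algebra of functions on $\R$ which extend holomorphically, with polynomial growth, to some strip $|\im z|<a$. It is closed under conjugation and differentiation, and it contains the tempered functions with compact spectrum. Let $f\in\mathcal A\cap\Sw$. By the two constants theorem in half discs centered on $\R$, $f$ is rapidly decreasing in a narrower strip. So $\widehat f$ decays exponentially, and $P_+f$ is bounded and holomorphic in a strip. If also $|f|\leq1/2$ on $\R$, then $|f|\leq3/4$ in a strip, so $(1-f)^{-1}$ and $\log(1-f)$ belong to $\mathcal A$.

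We start from $h,u_*,Q\in\mathcal A$. We get $\ell\in\mathcal A$ and $e^{\pm P_+\ell}\in\mathcal A$. Also $E^{\pm1}\in\mathcal A$, by \eqref{symbol} and because $E'/E$ is bounded and holomorphic in a strip. Then, in this order, $\kappa$, $1/Q$, $\Theta$, $A$, $(1-A)^{-1}$, $\phi_0^{\pm1}$, $\psi_0$ and $u_0$ belong to $\mathcal A$. Since $u_0,\psi_0\in\Sw$, there is $a_0>0$ such that
\begin{equation}\label{analytic}
e^{a_0|\xi|}\,\widehat u_0,\quad e^{a_0|\xi|}\,\widehat\psi_0\in L^2(\R).
\end{equation}
\vskip.05in

\underline{End of the proof}. Let $\mathcal D$ be the set of the data $u_0$ constructed above. By (i) it is dense. By (i) and (ii), Proposition \ref{P1} applies, and it gives the solutions $u^\sigma$ with data in $\Sw$. Theorem A shows that $u,u^\sigma\in C(\R:Z_{s,r})$ for all $s\geq0$ and $0\leq r<5/2$.

Fix $T>0$. We have $|\widehat V(\eta,t)|\leq|\eta||\widehat u(\eta,t)|$. By \eqref{psi0}, \eqref{analytic} and Lemma \ref{L2}, the hypotheses of Lemma \ref{L3} hold for some $a>0$. Therefore \eqref{dominate} shows that $v=u^\sigma-u$ satisfies
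$$
|v(x,t)|\leq c_T\,e^{-2\Omega(|x|)},\qquad|t|\leq T.
$$
All the $x$-derivatives of $v$ are bounded in $\R\times[-T,T]$. We apply the Landau-Kolmogorov inequality
$$
\|\partial_x^kv\|_\infty\leq c_k\|v\|_\infty^{3/4}\|\partial_x^{4k}v\|_\infty^{1/4}
$$
in the half lines $[|x|,\infty)$ and $(-\infty,-|x|]$, and obtain
$$
|\partial_x^kv(x,t)|\leq c_{k,T}\,e^{-3\Omega(|x|)/2}\leq c_{k,T}\,e^{-\omega(|x|)-\sqrt{|x|}},\qquad|t|\leq T.
$$
This implies \eqref{main} and completes the proof of Theorem \ref{T1}.\qed
\vskip.1in

We now prove Remark (c) after Theorem \ref{T4}. We may assume that $v_0\neq0$. The function $W=\int_{-\infty}^xv_0$ is in $\Sw$ and all its moments vanish, so $P_+W\in\Sw_+$. The function $F_0=\exp(\frac i2P_+W)\in1+\Sw_+$ has argument $W/4\in(-\pi/2,\pi/2)$, so $\re F_0>0$. Put
$$
\phi_0=\exp(P_+\log\re F_0),\qquad\psi_0=\frac{F_0'}{2\phi_0}\in\Sw_+.
$$
Then $|\phi_0|^2=\re F_0$, so \eqref{reality} holds and \eqref{u0} defines a real $u_0\in H^\infty$. Proposition \ref{P1} applies with $\lambda=0$, and $F(\cdot,0)=F_0$. For $\sigma=0$ the initial value of $u^\sigma-u$ is $4(\arg F_0)'=v_0$. The operators \eqref{Bt} are bounded in every $Z_{s,s}$, $s\geq0$, locally uniformly in $t$, and $e^{it\partial_x^2}$ preserves $\Sw$. Hence $\psi(\cdot,t)\in\Sw$ for all $t$, and the same is true of $(u^\sigma-u)(\cdot,t)$.

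\section{Proof of Theorem \ref{T2}}\label{S:4}

The difference $v=u_1-u_2$ satisfies
\begin{equation}\label{eqv}
\partial_tv+\Hi\partial_x^2v+\partial_x(bv)=0,\qquad b=\tfrac12(u_1+u_2).
\end{equation}
By Fatou's lemma, the sets $\{t\in I:\|e^{\omega}v(\cdot,t)\|_{L^2(0,\infty)}\leq n\}$, $n=1,2,\dots$, are closed in $I$, and by hypothesis they cover $I$. By Baire's theorem, every open subinterval of $I$ contains an open interval $I'$, with compact closure in $I$, such that
$$
\sup_{t\in I'}\|v(\cdot,t)\|_{L^2(x,\infty)}\leq c\,e^{-\omega(x)},\qquad x\geq0.
$$

For a real $\varphi\in C_0^\infty((0,1)\times I')$ define
$$
f(x)=\iint v(x+y,t)\,\varphi(y,t)\,dy\,dt.
$$
Then $f\in H^\infty$, and by \eqref{eqv}
$$
\Hi f''(x)=\iint\big(v(x+y,t)\,\partial_t\varphi(y,t)+(bv)(x+y,t)\,\partial_y\varphi(y,t)\big)\,dy\,dt.
$$
Since $b$ is bounded in $L^2(\R)$ for $t\in I'$, the Cauchy-Schwarz inequality gives
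$$
|f''(x)|+|\Hi f''(x)|\leq c\,e^{-\omega(x)},\qquad x\geq0.
$$
The function $f''+i\Hi f''$ belongs to $L^2_+$ and $J(\omega)=\infty$, so it vanishes by \eqref{logint}. Thus $f''=0$, and $f=0$ because $f\in L^2$. As $\varphi$ is arbitrary, $v=0$ in $\R\times I'$. The union of these intervals $I'$ is dense in $I$ and $v\in C(I:L^2(\R))$, so $v=0$ in $\R\times I$.\qed

\section{Proof of Theorems \ref{T3} and \ref{T4}}\label{S:5}

\begin{proof}[Proof of Theorem \ref{T3}]
We pass to the corresponding solutions $w_1,w_2$ of \eqref{BOw}, keep the notation $t_j$ for the $N$ times, and set $v=w_1-w_2$. We write $\mu_k(g)=\int x^kg(x)\,dx$. For \eqref{moments} it suffices to prove that
\begin{equation}\label{goal}
\mu_{N-2}(v(\cdot,t_1))=0.
\end{equation}
Indeed, the times can be relabeled, and the hypotheses for $N$ imply those for any $N'$ with $2\leq N'\leq N$ and any $N'$ of the times. By translation we assume that $t_1=0$, and we write $v_0=v(\cdot,0)$.

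Let $d_n(y)$ be the difference of the functions $a_n(y)$ that Lemma \ref{L4} associates with $w_1$ and $w_2$. Since the times are different, there are real numbers $c_1,\dots,c_N$ such that $\sum_jc_j(2t_j)^n$ equals $2$ for $n=1$ and vanishes for the other $n\in\{0,\dots,N-1\}$. By \eqref{taylor}, with a real constant $c_*$,
\begin{equation}\label{interp}
\sum_{j=1}^Nc_j\,P_+v(iy,t_j)=2d_1(y)+c_*d_N(y)+O(y^{-N-3/2}).
\end{equation}
For fixed $y$, \eqref{taylor} also shows that $2d_1(y)$ is the derivative of $P_+v(iy,t)$ at $t=0$. So \eqref{BOw} gives
\begin{equation}\label{d1}
2d_1(y)=P_+(\Hi v_0'')(iy)-P_+(g_0')(iy),\qquad g_0=(w_1+w_2)(\cdot,0)\,v_0.
\end{equation}
Note that $g_0$ is real and $\langle x\rangle^{N+1/2}g_0\in L^2$.

Let $\mathcal E$ be the real vector space of the functions $p(y)$ such that
$$
\im\big(i^Np(y)\big)=\sum_{k=1}^N\beta_k\,y^{-k}+o(y^{-N-1})\qquad\text{as }y\to\infty,
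$$
for some real $\beta_1,\dots,\beta_N$. The point is that there is no term in $y^{-N-1}$. By \eqref{limit}, $d_N\in\mathcal E$.

We claim that $P_+g(iy)\in\mathcal E$ whenever $g$ is real and $\langle x\rangle^{N+1/2}g\in L^2$. We insert in \eqref{cauchy} the identity
$$
\frac1{y+ix}=\sum_{k=0}^{N-1}\frac{(-ix)^k}{y^{k+1}}+\frac{(-ix)^N}{y^N(y+ix)}.
$$
The contribution of the last term to $\im(i^NP_+g(iy))$ is at most
$$
y^{-N-1}\int|x|^{N+1/2}|g(x)|\,\frac{y|x|^{1/2}}{x^2+y^2}\,dx
$$
in absolute value. The functions $y|x|^{1/2}/(x^2+y^2)$ have norm one in $L^2(dx)$ and tend weakly to zero as $y\to\infty$. This proves the claim.

Next, if $\langle x\rangle^mg\in L^1$ and $m,l\geq0$ are integers, Taylor's formula for $\widehat g$ at the origin gives
\begin{equation}\label{watson}
\int_0^\infty e^{-y\xi}\xi^l\,\widehat g(\xi)\,d\xi=\sum_{k=0}^m\frac{(k+l)!}{k!}\,\frac{(-i)^k\mu_k(g)}{y^{k+l+1}}+o(y^{-m-l-1}).
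\end{equation}
The function $P_+(g_0')(iy)$ is $i/(2\pi)$ times this integral, with $g=g_0$ and $l=1$. Take $m=N-1$. The coefficient of $y^{-N-1}$ in $i^NP_+(g_0')(iy)$ is $-N\mu_{N-1}(g_0)/(2\pi)$, which is real. So $P_+(g_0')(iy)\in\mathcal E$.

From \eqref{interp} and \eqref{d1} we conclude that $P_+(\Hi v_0'')(iy)\in\mathcal E$. This function is $i/(2\pi)$ times the integral in \eqref{watson}, with $g=v_0$ and $l=2$. Take $m=N-2$. The coefficient of $y^{-N-1}$ in $i^NP_+(\Hi v_0'')(iy)$ is
$$
-\frac{i\,N(N-1)}{2\pi}\,\mu_{N-2}(v_0).
$$
Its imaginary part must vanish, and \eqref{goal} follows.

Finally, if $N\geq3$, we use the above with three of the times. By \eqref{moments} and \eqref{watson}, $P_+v(iy,t_j)=O(y^{-3})$, and by \eqref{limit}, $d_3(y)=O(y^{-4})$. So \eqref{interp} gives $d_1(y)=O(y^{-3})$. By \eqref{limit} with $n=1$, the functions $P_+w_1(\cdot,t_1)$ and $P_+w_2(\cdot,t_1)$ have the same $L^2$ norm. Since the solutions are real and their $L^2$ norms are conserved, the last assertion follows.
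\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Replacing $\omega(r)$ by $\omega(\max\{r,r_0\})$ with $r_0$ large, we may assume that $\omega(e^s)$ is convex on $\R$. Then $\omega(r)/\log r$ has a limit in $[0,\infty]$ as $r\to\infty$, and the limit is infinite because $J(\omega)=\infty$. So the hypotheses of Theorem \ref{T3} hold for every $N$. Let $t_1$ be one of the given times and let $v_0=(u_1-u_2)(\cdot,t_1)$. All the moments of $v_0$ vanish, that is, $\widehat v_0$ vanishes to infinite order at the origin. Hence $x^kP_+v_0=P_+(x^kv_0)$, and
\begin{equation}\label{tail}
\|P_+v_0\|_{L^2(r,\infty)}\leq r^{-k}\|x^kv_0\|_2\leq c\,r^{-k}\sup_{\rho\geq1}\rho^ke^{-\omega(\rho)},\qquad r\geq1,\quad k\geq0,
\end{equation}
with $c$ independent of $k$ and $r$.

Given $r\geq1$, let $p\geq0$ be the slope of a supporting line of $\omega(e^s)$ at $s=\log r$, and let $k$ be the integer part of $p$. For $\rho\geq1$,
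$$
\rho^ke^{-\omega(\rho)}\leq\rho^pe^{-\omega(\rho)}\leq r^pe^{-\omega(r)}\leq r^{k+1}e^{-\omega(r)}.
$$
So \eqref{tail} gives $\|P_+v_0\|_{L^2(r,\infty)}\leq c\,r\,e^{-\omega(r)}$. For $\varphi\in C_0^\infty(0,1)$, the function
$$
g(x)=\int P_+v_0(x+y)\,\varphi(y)\,dy
$$
belongs to $L^2_+$ and satisfies $|g(x)|\leq c\,x\,e^{-\omega(x)}$ for $x\geq1$. By \eqref{logint}, $g=0$. As $\varphi$ is arbitrary, $v_0=2\re P_+v_0=0$. Uniqueness for the IVP now gives $u_1\equiv u_2$.
\end{proof}

\end{document}
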